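\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\pow}{\mathcal P}
\newcommand{\her}{\mathcal H}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\elem}{\preccurlyeq}

\begin{document}

\title{The axiom $I_0$ and small forcing}
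\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume $\ZFC$, let $\PP\in V_\lambda$, and suppose that $\PP$ forces $I_0(\lambda)$. We show that if $V_{\lambda+1}^\#$ exists, then $I_0$ already holds in $V$: at $\lambda$ if $\cof(\lambda)=\om$, and at stationarily many $\lambda'<\lambda$ otherwise. This extends Laver's theorem on small forcing from $I_1$ to $I_0$. The sharp is not needed if $\PP$ is proper, if $\cof(\lambda)>\om$, or if the embedding lifts a map in $V$.

If we assume only that $\cof(\lambda)=\om$, then $\PP$ does not change $\Theta^{L(V_{\lambda+1})}$, and in $V$ every $L_\alpha(V_{\lambda+1})$ with $\alpha<\Theta$ has a non-trivial elementary self-embedding. Whether the sharp can always be dropped remains open.
\end{abstract}

\section{Introduction}

Woodin's axiom $I_0(\lambda)$ asserts that there is an elementary embedding $j:L(V_{\lambda+1})\to L(V_{\lambda+1})$ with critical point below $\lambda$; see \cite{sem2} and \cite{dimonte}. It strengthens the axioms $I_3$ and $I_1$, which concern embeddings of $V_\lambda$ and $V_{\lambda+1}$, and it lies just below Kunen's inconsistency \cite{kunen}. The background theory in this paper is $\ZFC$.

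L\'evy and Solovay \cite{ls} showed that small forcing neither destroys nor creates measurable cardinals, and the same is known for most large cardinals (see for example \cite{hw}). For rank-into-rank axioms the first half is a routine lifting argument, but the second is not. Laver \cite{laver} proved that if $I_3$ or $I_1$ holds in a small forcing extension, then it holds in the ground model. He also showed that $\lambda$ may have to change: $\Col(\om,\om_1)$ can add an $I_3$ embedding at a cardinal of uncountable cofinality in $V$. As reported in \cite{lp}, Woodin observed similar behaviour for $I_0$. Recently L\"ucke and Poveda \cite{lp} proved the analogue of Laver's theorem for exacting and ultraexacting cardinals.

Our subject is the axiom which these results leave out: can small forcing create $I_0$? We know of no earlier downward theorem for $I_0$. There are two obstacles. First, given $j$ in $V[G]$, the map $j\rest V_\lambda$ need not be in $V$. Second, $j$ acts only on $L(V[G]_{\lambda+1})$, and that model cannot be assumed to contain the ground model's $V_{\lambda+1}$. Indeed, Woodin \cite{sem2} showed that under $I_0$, the set $V_{\lambda+1}$ is not definable over $V[G]_{\lambda+1}$ when $G$ is a Cohen real. The second obstacle does not arise for ultraexacting cardinals, whose embeddings act on substructures of rank segments large enough to define the ground model.

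The main result is Theorem \ref{tm:main}. Suppose $\PP\in V_\lambda$ and $V[G]\models I_0(\lambda)$. If $V_{\lambda+1}^\#$ exists, for instance if there is a measurable cardinal above $\lambda$, then $I_0$ holds in $V$. It holds at $\lambda$ if $\cof^V(\lambda)=\om$, and at stationarily many $\lambda'<\lambda$ otherwise. The same conclusion holds without the sharp if $\PP$ is proper, if $\cof^V(\lambda)>\om$, or if $j\rest V_\lambda\in V$. So the L\'evy--Solovay theorem holds for critical points of $I_0$ embeddings whenever there is a proper class of measurable cardinals, and it holds outright for proper forcing (Corollary \ref{cor:LS}).

For $\cof^V(\lambda)=\om$ we also prove two results which need no hypothesis on sharps or on the type of forcing. By Theorem \ref{tm:Theta}, small forcing does not change $\Theta^{L(V_{\lambda+1})}$. By Theorem \ref{tm:eventual}, if $V[G]\models I_0(\lambda)$ then $V$ has embeddings $L_\alpha(V_{\lambda+1})\to L_\alpha(V_{\lambda+1})$ for all $\alpha<\Theta$. The case $\alpha=0$ of this conclusion is $I_1$.

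We do not settle the question in bare $\ZFC$. Since $I_0(\lambda)$ does not imply that $V_{\lambda+1}^\#$ exists \cite{lambda2}, one case is left. It can arise only at the largest $I_0$ cardinal of $V[G]$, and it reduces to the single forcing $\Col(\om,\om_1)$; see Remark \ref{rem:left}.

The strategy resembles one in Schlutzenberg's study \cite{iterates} of the iterates of a Reinhardt embedding. There one passes to an elementary image $N_\om$ of $V$ which is definable and invariant under $j$, works in that image, and pulls the result back to $V$ (see \cite[Theorem 3.7, Corollary 3.16]{iterates}). Here the image is a generic ultrapower $M$ of $V$ which is closed under $\om$-sequences in an extension $W$ of $V[G]$. This closure removes both obstacles: it puts $j\rest V_\lambda^M$ into $M$, and it makes $V_{\lambda+1}^M$ definable in $L(V_{\lambda+1}^W)$. We use two specific arguments from \cite{iterates}. One recovers an embedding from a large set on which a condition decides it (Lemma \ref{lem:pieces}). The other is the eventual stability of ordinals under the iterates of $j$ (Lemma \ref{lem:iterates}).

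The use of the stationary tower to prove absoluteness is due to Woodin. Lemma \ref{lem:commute} is a form of Kunen's commuting ultrapowers lemma. The treatment of proper forcing follows Foreman and Magidor \cite{fm} in lifting a generic embedding by a master condition.

\subsection{Basic definitions}

We write $V_\alpha^U$ for the rank segments of a model $U$. In arguments about forcing, $V_\alpha$ with no superscript refers to the ground model $V$. Talk of generic filters over proper class models can be eliminated as usual. The cardinal $\lambda$ is always a limit of inaccessibles.

An \emph{$I_3$-map at $\lambda$} is an elementary $j:V_\lambda\to V_\lambda$ other than the identity. Let $\kappa_0=\crit(j)$ and $\kappa_{n+1}=j(\kappa_n)$. Then $\lambda=\sup_n\kappa_n$ by \cite{kunen}, and each $\kappa_n$ is an inaccessible limit of Woodin cardinals. For $x\sub V_\lambda$ let $j^+(x)=\bigcup_nj(x\cap V_{\kappa_n})$.

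An \emph{extension} of $j$ is an elementary $e:L(V_{\lambda+1})\to L(V_{\lambda+1})$ with $j\sub e$. Then $e(\lambda)=\lambda$ and $e\rest V_{\lambda+1}=j^+$. We call $j$ an \emph{$I_0$-map} iff it has an extension. So $I_0(\lambda)$ says that there is an $I_0$-map at $\lambda$. This is first order, by Lemma \ref{lem:ultrapower}.

Let $\Theta_\lambda$ be the supremum of the ordinals onto which $V_{\lambda+1}$ can be mapped in $L(V_{\lambda+1})$. Let $\Gamma_\lambda$ be the class of strong limit cardinals of cofinality greater than $|V_{\lambda+1}|$. If $U$ is an inner model of $W$ and both satisfy $\ZFC$, then $\Gamma_\lambda^W\sub\Gamma_\lambda^U$. Equality holds if $W$ is a generic extension of $U$ by a poset in $V_\lambda^U$.

If there is a measurable cardinal above $\lambda$, then $V_{\lambda+1}^\#$ exists. If $V_{\lambda+1}^\#$ exists, then the cardinals above $|V_{\lambda+1}|$ are order indiscernibles for $L(V_{\lambda+1})$, allowing parameters from $V_{\lambda+1}\cup\{V_{\lambda+1}\}$. We use nothing else about sharps.

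\section{$I_0$-maps and their iterates}

In this section $M$ is an inner model of $\ZFC$, possibly the whole universe, and $M\models$``$j$ is an $I_3$-map at $\lambda$''. We put $R=V_{\lambda+1}^M$ and $\Theta=\Theta_\lambda^M$. An extension $e:L(R)\to L(R)$ of $j$ is a class of the surrounding universe, and need not be a class of $M$. Lemmas \ref{lem:ultrapower} and \ref{lem:class} are essentially part of Woodin's analysis \cite{sem2}. We give proofs because we need them in this external form.

We use the following standard facts about $L(R)$.
\begin{itemize}
\item There is a definable pairing function $\langle x,y\rangle$ on $R$.
\item There is a surjection $F:[\OR]^{<\om}\times R\to L(R)$ which is $\Sigma_1$-definable from $R$. If $\gamma>\lambda$ is a cardinal of $L$, then the same formula defines over $L_\gamma(R)$ the restriction of $F$ to $[\gamma]^{<\om}\times R$, and this restriction is onto $L_\gamma(R)$.
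\item $\pow(R)\cap L(R)\sub L_\Theta(R)$.
\item If $X\elem_1L(R)$ is a proper class and $R\cup\{R\}\sub X$, then $X$ collapses to $L(R)$.
\end{itemize}
In the last item the uncollapse map fixes every subset of $R$ in $L(R)$. It therefore fixes the prewellorders of $R$, and hence every ordinal below $\Theta$. In particular $\Theta\sub X$.

\begin{lem}\label{lem:ultrapower}
Let $e$ be an extension of $j$, and suppose $e\rest\Theta\in M$. Then $j$ has an extension $e'$ which is definable over $M$ from $j$ and $e\rest\Theta$, agrees with $e$ on $\Theta$, and fixes each element of $\Gamma_\lambda^M$. In particular, $j$ is an $I_0$-map in $M$.
\end{lem}
\begin{proof}
Let
\[X=\{e(f)(x)\mid f\in L(R),\ f:R\to L(R),\ x\in R\}.\]
Then $X$ includes $R$ and the range of $e$, and is closed under pairs.

We have $X\elem L(R)$. For suppose $L(R)\models\exists y\,\varphi(y,e(f)(x))$, and fix $z\in R$ such that some witness has the form $F(t,z)$. Let $g(\langle u,v\rangle)=F(t,v)$ for the least $t$ with $\varphi(F(t,v),f(u))$, when there is one, and let $g$ take the value $\emptyset$ otherwise. Then $e(g)(\langle x,z\rangle)\in X$ is a witness.

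Let $\pi:L(R)\to X$ be the uncollapse map and $e'=\pi^{-1}\circ e$. This is an extension of $j$ which agrees with $e$ on $\Theta$. We have
\[e(f)(x)\in e(g)(y)\iff\langle x,y\rangle\in e\big(\{\langle u,v\rangle\mid f(u)\in g(v)\}\big),\]
and likewise for equality. So $e'$ is the ultrapower map determined by the set $E=e\rest(\pow(R)\cap L(R))$. Each $A\in\pow(R)\cap L(R)$ has the form $F(t,x)$ with $t\in[\Theta]^{<\om}$, and then $e(A)=F(e(t),j^+(x))$. So $M$ computes $E$ from $j$ and $e\rest\Theta$, and $e'$ from $E$.

Work in $M$, and let $\gamma\in\Gamma_\lambda$. Each ordinal below $e'(\alpha)$ is represented by a pair $(f,x)$ with $f:R\to\alpha$. So $e'(\alpha)<\gamma$ for $\alpha<\gamma$. Each $f:R\to\gamma$ is bounded, so $e'$ is continuous at $\gamma$. Hence $e'(\gamma)=\gamma$.
\end{proof}

\begin{dfn}\label{dfn:respects}
A \emph{parameter} is a non-empty finite set $s$ of ordinals whose maximum $\gamma$ is a cardinal of $L$ above $\lambda$. We say that $j$ \emph{respects} $s$ iff
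\[L_\gamma(R)\models\varphi(\vec x,R,s\cap\gamma)\iff L_\gamma(R)\models\varphi(j^+(\vec x),R,s\cap\gamma)\]
for all formulas $\varphi$ and all $\vec x\in R^{<\om}$. If $C$ is a class of cardinals of $L$ above $\lambda$, then $j$ \emph{respects} $C$ iff it respects every parameter $s\sub C$.
\end{dfn}

Whether $j$ respects $s$ is computed in $L(R)$. If some extension of $j$ fixes $s$, then $j$ respects $s$.

Let $H_s$ be the set of elements definable over $L_\gamma(R)$ from parameters in $R\cup\{R,s\cap\gamma\}$. Using $F$ as above, $H_s\elem L_\gamma(R)$. If $j$ respects $s$, then applying $j^+$ to the parameters from $R$ gives an elementary map $j_s:H_s\to H_s$. It extends $j^+$ and fixes $R$ and $s\cap\gamma$. If $s\sub s'$ are parameters, then $H_s\sub H_{s'}$. If also $j$ respects $s'$, then $j$ respects $s$ and $j_s\sub j_{s'}$.

\begin{lem}\label{lem:class}
Let $C$ be a proper class of cardinals of $L$ above $\lambda$. Then:
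\begin{enumerate}
\item\label{it:criterion} If $C$ is a class of $M$ and $j$ respects $C$, then $j$ is an $I_0$-map in $M$.
\item\label{it:unique} Any two extensions of $j$ which fix $C$ pointwise agree on $\Theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X$ be the union of the $H_s$ for parameters $s\sub C$. The union is directed, and a $\Sigma_1$ statement holds in $L(R)$ iff it holds in $L_\gamma(R)$ for all large $\gamma\in C$. So $X\elem_1L(R)$. Hence $X$ collapses to $L(R)$ and $\Theta\sub X$.

Part \ref{it:criterion}: For the same reason, the union of the maps $j_s$ is a $\Sigma_1$-elementary map $X\to X$. Conjugating by the collapse, we obtain in $M$ a $\Sigma_1$-elementary map $L(R)\to L(R)$ extending $j$. As $L(R)\models\ZF$, it is fully elementary \cite[Proposition 5.1]{kanamori}.

Part \ref{it:unique}: Both extensions agree with $j_s$ on $H_s$, so they agree on $X$.
\end{proof}

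Suppose $j$ is an $I_0$-map in $M$. By Lemma \ref{lem:class}(\ref{it:unique}), the extension $e'$ which Lemma \ref{lem:ultrapower} produces in $M$ is unique. We call it the \emph{canonical extension} $\hat\jmath$. It is uniformly definable from $j$, and it fixes $\Gamma_\lambda^M$ pointwise.

The \emph{iterates} of $j$ are $j_0=j$ and $j_{n+1}=j^+(j_n)$. Each $j_n$ is an $I_3$-map at $\lambda$, with critical point $\kappa_n$. The second part of the next lemma is a version of \cite[Lemma 3.4]{iterates}.

\begin{lem}\label{lem:iterates}
Let $e$ be an extension of $j$. Then:
\begin{enumerate}
\item\label{it:all} If $e$ fixes the parameter $s$, then every $j_n$ respects $s$. Hence if $j$ is an $I_0$-map in $M$, so is every $j_n$.
\item\label{it:eventually} Every parameter is respected by all but finitely many $j_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{it:all}: We know that $j_0$ respects $s$. If $j_n$ respects $s$, then by elementarity $e(j_n)=j_{n+1}$ respects $e(s)=s$. For the second statement take $e=\hat\jmath$, and apply Lemma \ref{lem:class}(\ref{it:criterion}) with $C=\Gamma_\lambda^M$.

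Part \ref{it:eventually}: Otherwise let $s$ be the least counterexample in the usual definable wellorder of $[\OR]^{<\om}$. Then $s$ is defined in $L(R)$ from $R$ and $\langle j_n\rangle_{n<\om}$. Now $e$ sends this sequence to $\langle j_{n+1}\rangle_{n<\om}$, which has the same counterexamples. So $e(s)=s$, contradicting part \ref{it:all}.
\end{proof}

We finish with the upward half of the L\'evy--Solovay theorem; see \cite[\S8]{dimonte}.

\begin{fact}\label{fact:lift}
Let $j$ be an $I_3$-map at $\lambda$ in $V$, with extension $e$. Let $W=V[K]$ be a generic extension by a poset in $V_{\crit(j)}$. Then in $W$ there is an $I_3$-map $j^*\supseteq j$ at $\lambda$, with an extension $e^*$ such that $e^*\rest\OR=e\rest\OR$.
\end{fact}

Here one lifts $e$ to $L(V_{\lambda+1})[K]$ by $\tau_K\mapsto e(\tau)_K$, and then restricts to the definable inner model $L(V^W_{\lambda+1})$.

\section{An invariant image of $V$}

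We first show that an $I_3$-map in a small extension is in $V$ piece by piece. This is known (compare \cite{hw} and \cite{laver}). The argument below is that of \cite[Lemma 2.2]{iterates}. We need the definability of ground models, due to Laver and Woodin.

\begin{fact}[{\cite{laver}}]\label{fact:ground}
There is a formula which defines any model $U$ of $\ZFC$ in any of its generic extensions by a poset $\QQ\in U$, from the parameter $V^U_{\nu+1}$, where $\nu=(|\QQ|^+)^U$.
\end{fact}

\begin{lem}\label{lem:pieces}
Let $W=V[K]$ be a generic extension by $\QQ\in V_\kappa$. In $W$, let $j$ be an $I_3$-map at $\lambda$ with critical point $\kappa$. Then $j(V_{\kappa_n})=V_{\kappa_{n+1}}$ for all $n$, and $j\rest V_\beta\in V$ for all $\beta<\lambda$.
\end{lem}
\begin{proof}
Each $\kappa_n$ is inaccessible, and $V_{\kappa_n}^W=V_{\kappa_n}[K]$. So $V_{\kappa_n}$ is defined in $V_{\kappa_n}^W$ by a fixed formula from a fixed parameter in $V_\kappa$. As $j$ fixes that parameter, $j(V_{\kappa_n})=V_{\kappa_{n+1}}$. In particular $j$ maps $V_\lambda$ into $V_\lambda$.

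Let $\alpha<\kappa_n$, and fix a name for $j$. For $q\in\QQ$ let $X_q$ be the set of $\xi<\kappa_n$ such that $q$ decides $j(\xi)$. Then $\kappa_n=\bigcup_{q\in K}X_q$, so $X_q$ has ordertype $\kappa_n$ for some $q\in K$. Let $\pi\in V_\lambda$ enumerate the first $\alpha$ elements of this $X_q$. Then $j\circ\pi\in V$ and $j(\pi)\in V$, and so
\[j\rest\alpha=j(\pi)^{-1}\circ(j\circ\pi)\in V.\]
Finally, if $b:\alpha\to V_\beta$ is a bijection in $V$, then $j\rest V_\beta=j(b)\circ(j\rest\alpha)\circ b^{-1}\in V$.
\end{proof}

\begin{dfn}\label{dfn:small}
Let $\kappa$ be inaccessible. A \emph{$\kappa$-small image} of $V$ is a triple $(W,M,i)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $W$ is a generic extension of $V$ by a poset in $V_\kappa$;
\item $M$ is an inner model of $W$ which is closed under $\om$-sequences in $W$, and $i:V\to M$ is elementary and definable over $W$ from parameters;
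\item\label{it:generated} there is a limit ordinal $\rho$ with $i(\rho)<\kappa$ such that each element of $M$ has the form $i(f)(a)$, where $f\in V$ has domain $V_\rho$ and $a\in i(V_\rho)$.
\end{enumerate}
\end{dfn}

Counting as in Lemma \ref{lem:ultrapower}, we see that $i$ fixes each strong limit cardinal of cofinality at least $\kappa$.

If $\cof^W(\lambda)=\om$, then closure under $\om$-sequences gives
\begin{equation}\label{eq:amenable}
V_{\lambda+1}^M=\{x\in V^W_{\lambda+1}\mid x\sub V_\lambda^M\text{ and }x\cap V^W_\alpha\in V_\lambda^M\text{ for all }\alpha<\lambda\}.
\end{equation}
Since $V_\lambda^M\in V_{\lambda+1}^W$, it follows that $L(V_{\lambda+1}^M)$ is an inner model of $L(V_{\lambda+1}^W)$, definable from $V_\lambda^M$.

\begin{fact}[Woodin; see {\cite[Chapter 2]{larson}}]\label{fact:tower}
Let $\delta$ be Woodin, and let $\chi<\delta$ be regular and uncountable. Let $H$ be $V$-generic for the full stationary tower on $\delta$, with the stationary set $\pow_{\om_1}(\her_\chi)$ in $H$. Let $W=V[H]$ and let $i:V\to M$ be the generic ultrapower. Then:
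\begin{itemize}
\item $M$ is wellfounded and closed under ${<}\delta$-sequences in $W$;
\item $i(\delta)=\delta$, and \ref{dfn:small}\ref{it:generated} holds with $\rho=\delta$;
\item $i[\her_\chi]$ belongs to $M$ and is countable there.
\end{itemize}
So $(W,M,i)$ is a $\kappa$-small image of $V$ for every inaccessible $\kappa>\delta$.
\end{fact}

We also use the intermediate model theorem, in this form. If $W$ is a generic extension of $V$ by a poset in $V_\kappa$, with $\kappa$ inaccessible, and $G\in W$ is $V$-generic for some poset, then $W$ is a generic extension of $V[G]$ by a poset in $V_\kappa^{V[G]}$.

\begin{lem}\label{lem:commute}
Let $(W,M,i)$ be a $\kappa$-small image of $V$. In $W$, let $j$ be an $I_3$-map at $\lambda$ with critical point $\kappa$, and let $e$ be an extension of $j$. Put $k=j\rest V_\lambda^M$. Then:
\begin{enumerate}
\item\label{it:k} $k=\bigcup_{n<\om}i(j\rest V_{\kappa_n})$, and $k\in M$.
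\item\label{it:restricts} $k$ is an $I_3$-map at $\lambda$ in $M$, and $e\rest L(V_{\lambda+1}^M)$ is an extension of $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{it:k}: Fix $\rho$ as in Definition \ref{dfn:small}, and let
\[U=\{(a,A)\mid A\in V_{\rho+1}\text{ and }a\in i(A)\}.\]
Then $U\in V_\kappa^W$, so $j(U)=U$. Define $\Pi_n(f,a)=i(f)(a)$, for $a\in i(V_\rho)$ and $f:V_\rho\to V_{\kappa_n}$ in $V$. All such $f$ lie in $V_{\kappa_n}$, and the range of $\Pi_n$ is $i(V_{\kappa_n})=V_{\kappa_n}^M$. We have
\[i(f)(a)\in i(g)(b)\iff\big((a,b),\{(u,v)\mid f(u)\in g(v)\}\big)\in U.\]
So $\Pi_n$ is the Mostowski collapse of a relation defined from $U$ and $V_{\kappa_n}$, uniformly in $n$. By Lemma \ref{lem:pieces}, $j(\Pi_n)=\Pi_{n+1}$. Hence
\begin{equation}\label{eq:invariant}
j(V_{\kappa_n}^M)=V_{\kappa_{n+1}}^M\quad\text{and}\quad j(i(f)(a))=i(j(f))(a).
\end{equation}

Let $h=j\rest V_{\kappa_n}$, which is in $V$ by Lemma \ref{lem:pieces}. Since $j$ fixes $V_\rho$ pointwise, $j(f)=h\circ f$. Therefore
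\[j(i(f)(a))=i(h\circ f)(a)=i(h)(i(f)(a)),\]
that is, $j\rest V_{\kappa_n}^M=i(h)$. So $k$ is the union of an $\om$-sequence of elements of $M$, and $k\in M$.

Part \ref{it:restricts}: By (\ref{eq:invariant}), $e(V_\lambda^M)=j^+(V_\lambda^M)=V_\lambda^M$. So $k$ is elementary, with critical point $\kappa$. By (\ref{eq:amenable}), $e(V_{\lambda+1}^M)=V_{\lambda+1}^M$. So $e$ restricts to an elementary map $L(V_{\lambda+1}^M)\to L(V_{\lambda+1}^M)$.
\end{proof}

The next theorem does not involve rank-into-rank embeddings. It is needed below for proper forcing.

\begin{tm}\label{tm:Theta}
Let $\lambda$ be a limit of Woodin cardinals with $\cof(\lambda)=\om$. Let $G$ be $V$-generic for $\PP\in V_\lambda$. Then $\Theta_\lambda^{V[G]}=\Theta_\lambda$.
\end{tm}
\begin{proof}
We first show that forcing with a poset in $V_\lambda$ cannot increase $\Theta_\lambda$. Each element of $V_{\lambda+1}^{V[G]}$ has a name in $V_{\lambda+1}$, so $L(V_{\lambda+1}^{V[G]})\sub L(V_{\lambda+1})[G]$. Suppose $\dot f\in L(V_{\lambda+1})$ and $\dot f_G$ maps $V_{\lambda+1}^{V[G]}$ onto $\alpha$. In $L(V_{\lambda+1})$, send $(p,\tau)\in\PP\times V_{\lambda+1}$ to $\beta<\alpha$ when $p$ forces $\dot f(\tau)=\check\beta$. This partial map is onto $\alpha$.

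Now suppose some $p\in\PP$ forces that $\Theta_\lambda$ decreases. Take $(W,M,i)$ as in Fact \ref{fact:tower}, with $\pow(\PP)\in\her_\chi$ and $\delta<\lambda$. Since $\pow(\PP)^V$ is countable in $W$, there is a $V$-generic $G\in W$ with $p\in G$. As $\lambda$ is the supremum of an $\om$-sequence in $V$ of fixed points of $i$, we have $i(\lambda)=\lambda$. By (\ref{eq:amenable}) and the first paragraph,
\[\Theta_\lambda\leq i(\Theta_\lambda)=\Theta_\lambda^M\leq\Theta_\lambda^W\leq\Theta_\lambda^{V[G]}<\Theta_\lambda,\]
a contradiction.
\end{proof}

\section{$I_0$ in the ground model}

If $\PP\in V_\lambda$ and $V[G]\models I_0(\lambda)$, then by Lemma \ref{lem:iterates} there is an $I_0$-map in $V[G]$ whose critical point exceeds the rank of $\PP$. So the assumption on $\crit(j)$ in the next theorem costs nothing.

\begin{tm}\label{tm:main}
Let $G$ be $V$-generic for $\PP$. In $V[G]$, let $j$ be an $I_0$-map at $\lambda$, and suppose $\PP\in V_{\crit(j)}$. Assume at least one of the following:
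\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c:sharp} $V_{\lambda+1}^\#$ exists in $V$;
\item\label{c:cof} $\cof^V(\lambda)>\om$;
\item\label{c:ground} $j\rest V_\lambda\in V$;
\item\label{c:proper} $\PP$ is proper in $V$.
\end{enumerate}
Let $\alpha<\lambda$ and $h=j\rest V_\alpha$. Then $h\in V$, and in $V$:
\begin{enumerate}
\item If $\cof(\lambda)=\om$, there is an $I_0$-map at $\lambda$ which includes $h$.
\item If $\cof(\lambda)>\om$, then for stationarily many $\lambda'<\lambda$ there is an $I_0$-map at $\lambda'$ which includes $h$.
\end{enumerate}
\end{tm}

\begin{proof}
Let $\kappa=\crit(j)$. By Lemma \ref{lem:pieces}, $h\in V$. Since small forcing creates no Woodin cardinals \cite{hw}, both $\kappa$ and $\lambda$ are limits of Woodin cardinals in $V$.

Fix a name $\dot\jmath$ for $j$, and a condition forcing that $\dot\jmath$ is an $I_0$-map at $\lambda$ with critical point $\kappa$ which includes $h$. In case \ref{c:ground}, let the condition also force that $\dot\jmath\rest V_\lambda$ is the given element of $V$. Replace $\PP$ by the cone below this condition. The conclusion concerns only $V$ and $h$, so we are now free to replace $G$ by any other generic.

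Take $(W,M,i)$ as in Fact \ref{fact:tower}, where $\chi<\delta<\kappa$ and $\chi$ is sufficiently large for $\PP$. In particular $\pow(\PP)\in\her_\chi$, so $W$ contains a $V$-generic filter on $\PP$. From now on $G$ is such a filter, $j=\dot\jmath_G$, and $\hat\jmath$ is the canonical extension of $j$ in $V[G]$. Lift $j$ and $\hat\jmath$ to $W$ by Fact \ref{fact:lift}, and apply Lemma \ref{lem:commute}. We obtain an $I_3$-map $k$ of $M$ at $\lambda$, and in $W$ an extension $e$ of $k$, such that
\begin{equation}\label{eq:setup}
k=\bigcup_{n<\om}i(j\rest V_{\kappa_n})\supseteq i(h)\quad\text{and}\quad e\rest\OR=\hat\jmath\rest\OR.
\end{equation}
The class $\Gamma_\lambda$ is the same in $V$, $V[G]$ and $W$. It is included in $\Gamma_\lambda^M$, and both $e$ and $i$ fix it pointwise. Hence
\begin{equation}\label{eq:respects}
k\text{ respects }\Gamma_\lambda.
\end{equation}
This does not yet show that $k$ is an $I_0$-map in $M$, because $\Gamma_\lambda$ need not be a class of $M$.

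\begin{clm}\label{clm:pull}
If $\cof^V(\lambda)=\om$ then $i(\lambda)=\lambda$, and otherwise $i(\lambda)>\lambda$. If $k$ is an $I_0$-map in $M$, then the conclusion of the theorem holds.
\end{clm}
\begin{proof}
Since $i$ fixes each $\kappa_n$, we have $\sup i[\lambda]=\lambda$. If $\cof^V(\lambda)=\om$ then $i(\lambda)=\lambda$, and the conclusion follows from (\ref{eq:setup}) by elementarity.

Suppose $\cof^V(\lambda)>\om$. Then $i(\lambda)$ has uncountable cofinality in $M$, while $\cof^M(\lambda)=\om$. So $i(\lambda)>\lambda$. If $C\in V$ is club in $\lambda$, then $i[C]$ is cofinal in $\lambda$, so $\lambda\in i(C)$. Thus $M$ has an $I_0$-map including $i(h)$ at an element of $i(C)$. By elementarity, $V$ has an $I_0$-map including $h$ at an element of $C$.
\end{proof}

Cases \ref{c:sharp} and \ref{c:cof}: In both cases $M\models$``$V_{\lambda+1}^\#$ exists''. If $\cof^V(\lambda)=\om$, this follows from \ref{c:sharp} and $i(\lambda)=\lambda$. Otherwise it holds because $\lambda<i(\lambda)$, and $i(\lambda)$ is a limit of measurable cardinals in $M$.

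So the elements of $\Gamma_\lambda^M$ are indiscernibles for $L(V_{\lambda+1}^M)$ over parameters in $V_{\lambda+1}^M$. Whether $k$ respects a parameter $s\sub\Gamma_\lambda^M$ therefore depends only on $|s|$. By (\ref{eq:respects}), $k$ respects such parameters of every size. So $k$ respects $\Gamma_\lambda^M$, and it is an $I_0$-map in $M$ by Lemma \ref{lem:class}(\ref{it:criterion}).

\medskip
Case \ref{c:ground}: Let $\bar\jmath=j\rest V_\lambda\in V$. Then $\langle\kappa_n\rangle_{n<\om}\in V$, so $i(\lambda)=\lambda$, and $k=i(\bar\jmath)$ by (\ref{eq:setup}). In particular $\bar\jmath$ is an $I_3$-map in $V$. Let $s\sub\Gamma_\lambda$ be a parameter. Then $i(s)=s$, and $M\models$``$i(\bar\jmath)$ respects $i(s)$'' by (\ref{eq:respects}). So $V\models$``$\bar\jmath$ respects $s$''. By Lemma \ref{lem:class}(\ref{it:criterion}), $\bar\jmath$ itself is an $I_0$-map in $V$, and it includes $h$.

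\medskip
Case \ref{c:proper}: Proper forcing preserves uncountable cofinality, so $\cof^V(\lambda)=\om$ and $i(\lambda)=\lambda$. Let $\Theta=\Theta_\lambda^M$. By (\ref{eq:setup}) and Lemma \ref{lem:ultrapower}, it suffices to show that $\hat\jmath\rest\Theta\in M$. We compute this function in $M$ by forcing with $i(\PP)$.

In $M$, the set $Y=i[\her_\chi]$ is a countable elementary substructure of $i(\her_\chi)$, and $i(\PP)\in Y$ is proper. Call $q\in i(\PP)$ a \emph{master condition} iff it is $(Y,i(\PP))$-generic. This means that $i[D]$ is predense below $q$ for each dense $D\sub\PP$ in $V$. By properness, there is a master condition below $i(p)$ for every $p\in\PP$.

\begin{clm}\label{clm:agree}
Let $G''\sub i(\PP)$ be $W$-generic and contain a master condition. Then $G'=i^{-1}[G'']$ is $V$-generic for $\PP$. Moreover, the canonical extension of $\dot\jmath_{G'}$ in $V[G']$ and the canonical extension of $i(\dot\jmath)_{G''}$ in $M[G'']$ agree on $\Theta$.
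\end{clm}
\begin{proof}
The set $G'$ is upward closed, its elements are pairwise compatible, and it meets every dense set in $V$. So it is generic. Put $V'=V[G']$, $M'=M[G'']$ and $W'=W[G'']$. Since $i[G']\sub G''$, the map $i$ lifts to an elementary $i':V'\to M'$. Let $j'=\dot\jmath_{G'}$ and $k'=i'(j')=i(\dot\jmath)_{G''}$.

We check that $(W',M',i')$ is a $\kappa$-small image of $V'$.
\begin{enumerate}[label=(\roman*)]
\item The model $W'$ is a generic extension of $V$ by a poset in $V_\kappa$. By the intermediate model theorem, it is such an extension of $V'$ as well.
\item An $\om$-sequence of ordinals in $W'$ has a name coded by a partial function $\om\times i(\PP)\to\OR$ in $W$. Since $|i(\PP)|^M<\delta$, this function is in $M$. So $M'$ is closed under $\om$-sequences in $W'$.
\item Each element of $M'$ is $\sigma_{G''}$ for some name $\sigma=i(f)(a)$ with $a\in i(V_\delta)$. It equals $i'(f')(a)$, where $f'(u)=f(u)_{G'}$. So we can again take $\rho=\delta$.
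\end{enumerate}

Now apply Fact \ref{fact:lift} and Lemma \ref{lem:commute} with $V'$ in place of $V$. As $j'\in V'$ and $i'(\lambda)=\lambda$, the map given by part \ref{it:k} of that lemma is $k'$. So in $W'$ there is an extension $e'$ of $k'$ which agrees on the ordinals with the canonical extension of $j'$.

Both $e'$ and the canonical extension of $k'$ in $M'$ fix $\Gamma_\lambda^{W'}$ pointwise, since this class is included in $\Gamma_\lambda^{V'}\cap\Gamma_\lambda^{M'}$. By Lemma \ref{lem:class}(\ref{it:unique}), they agree on $\Theta_\lambda^{M'}$. And $\Theta_\lambda^{M'}=\Theta$, by Theorem \ref{tm:Theta} applied in $M$.
\end{proof}

Let $\Phi$ be the set of triples $(p,\xi,\zeta)\in\PP\times\Theta\times\Theta$ such that, in $M$, every master condition below $i(p)$ forces that the canonical extension of $i(\dot\jmath)$ sends $\xi$ to $\zeta$. The sets $\PP$, $i\rest\PP$, $Y$ and $G$ all belong to $M$, by its closure in $W$. So $\Phi\in M$, and the next claim shows that $\hat\jmath\rest\Theta\in M$.

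\begin{clm}
For $\xi,\zeta<\Theta$, we have $\hat\jmath(\xi)=\zeta$ iff $(p,\xi,\zeta)\in\Phi$ for some $p\in G$.
\end{clm}
\begin{proof}
Note that $\hat\jmath(\xi)=e(\xi)<\Theta$. Choose $p\in G$ forcing over $V$ that the canonical extension of $\dot\jmath$ sends $\xi$ to $\zeta_0=\hat\jmath(\xi)$. Let $q\leq i(p)$ be a master condition, and let $G''$ be any $W$-generic filter containing $q$. Then $p\in i^{-1}[G'']$. By Claim \ref{clm:agree}, the canonical extension of $i(\dot\jmath)_{G''}$ sends $\xi$ to $\zeta_0$. So $q$ forces this over $M$. Hence $(p,\xi,\zeta_0)\in\Phi$.

Conversely, suppose $(p',\xi,\zeta)\in\Phi$ with $p'\in G$. Take $r\in G$ below $p$ and $p'$, and a master condition below $i(r)$. It forces both values, so $\zeta=\zeta_0$.
\end{proof}

So $k$ is an $I_0$-map in $M$, and Claim \ref{clm:pull} finishes the proof.
\end{proof}

Combining the theorem with Fact \ref{fact:lift} and Lemma \ref{lem:iterates}, we get the L\'evy--Solovay theorem in its usual form.

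\begin{cor}\label{cor:LS}
Let $G$ be $V$-generic for $\PP$. Assume that there is a proper class of measurable cardinals, or that $\PP$ is proper. Then:
\begin{enumerate}
\item If $\PP\in V_\kappa$, then $\kappa$ is the critical point of an $I_0$-map in $V[G]$ iff it is the critical point of an $I_0$-map in $V$.
\item If $\PP\in V_\lambda$ and $\cof^V(\lambda)=\om$, then $V[G]\models I_0(\lambda)$ iff $V\models I_0(\lambda)$.
\end{enumerate}
\end{cor}

\section{The remaining case}

When none of the four hypotheses of Theorem \ref{tm:main} holds, we cannot show that $M$ contains an extension of $k$. But by Lemma \ref{lem:iterates}, the existence of an extension in $W$ has a consequence for the iterates of $k$ which $M$ can see.

\begin{tm}\label{tm:eventual}
Let $\cof(\lambda)=\om$ and $\PP\in V_\lambda$, and suppose $V[G]\models I_0(\lambda)$ for some $V$-generic $G\sub\PP$. Then in $V$:
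\begin{enumerate}
\item\label{it:ev} There is an $I_3$-map $j$ at $\lambda$ such that every parameter is respected by all but finitely many of the iterates $j_n$.
\item\label{it:levels} For every $\alpha<\Theta_\lambda$ there is an elementary map $L_\alpha(V_{\lambda+1})\to L_\alpha(V_{\lambda+1})$ with critical point below $\lambda$.
\end{enumerate}
\end{tm}
\begin{proof}
Part \ref{it:ev}: Construct $(W,M,i)$, $k$ and $e$ as in the proof of Theorem \ref{tm:main}. That construction used none of \ref{c:sharp}--\ref{c:proper}. By Lemma \ref{lem:iterates}(\ref{it:eventually}), every parameter is respected by all but finitely many $k_n$. This is a statement about $k$ in $L(V_{\lambda+1}^M)$, so it holds in $M$. Since $i(\lambda)=\lambda$, the result follows by elementarity.

Part \ref{it:levels}: Let $R=V_{\lambda+1}$. Choose a cardinal $\gamma>\Theta_\lambda$ such that $L_\gamma(R)$ contains a surjection from $R$ onto $L_\alpha(R)$, and let $s=\{\alpha,\gamma\}$. Then $H_s$ contains such a surjection, so $L_\alpha(R)\sub H_s$. Take $j$ as in part \ref{it:ev}, and $n$ such that $j_n$ respects $s$. The map $(j_n)_s:H_s\to H_s$ fixes $\alpha$ and $R$. So it restricts to an elementary map $L_\alpha(R)\to L_\alpha(R)$, with critical point $\kappa_n$.
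\end{proof}

\begin{rem}\label{rem:left}
Suppose that $\PP\in V_\lambda$ and $V[G]\models I_0(\lambda)$, but $I_0(\lambda')$ fails in $V$ for all $\lambda'\leq\lambda$. By Theorem \ref{tm:main}, $\cof^V(\lambda)=\om$ and $V_{\lambda+1}^\#$ does not exist. So there is no measurable cardinal above $\lambda$, and $\lambda$ is the largest $I_0$ cardinal of $V[G]$.

We can also assume that the forcing is $\Col(\om,\om_1)$, after changing the ground model. Let $\eta=2^{|\PP|}$. The iteration $\Col(\om_1,\eta)*\Col(\om,\om_1)$ makes $\eta$ countable, so it adds generics for $\PP$ below every condition. By Lemma \ref{lem:iterates} and Fact \ref{fact:lift}, it forces $I_0(\lambda)$. Its first factor is proper, so $I_0(\lambda)$ still fails after that factor, and is created by the second.

The argument for case \ref{c:proper} does not apply to $\Col(\om,\om_1)$. The embedding $i$ has critical point $\om_1$, so it cannot be lifted to an extension in which $\om_1$ is countable.
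\end{rem}

\begin{ques}
Suppose that $\cof(\lambda)=\om$, that $V_{\lambda+1}^\#$ does not exist, and that $\Col(\om,\om_1)$ forces $I_0(\lambda)$. Must $I_0(\lambda)$ hold?
\end{ques}

\end{document}
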